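\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{propositionC}{Proposition C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Critical modules of GK-dimension two]{Hilbert series of critical modules of
GK-dimension two over three dimensional regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

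\begin{document}

\begin{abstract}
We determine the minimal resolutions and Hilbert series of critical Cohen-Macaulay
modules of GK-dimension two over every three dimensional Artin-Schelter regular
algebra generated in degree one, over any algebraically closed field. This proves a
conjecture of De Naeghel. Over an uncountable field the classification extends to all
three dimensional regular algebras $A$ with $\dim A_1\geq 2$. Without this assumption
the answer is no longer determined by the Hilbert series of $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Over a three dimensional Artin-Schelter regular algebra, the critical modules of
GK-dimension two play the role of irreducible plane curves. Ajitabh \cite{Aj1,Aj2}
began the study of their resolutions. De Naeghel \cite{D} found all Betti numbers and
Hilbert series of the Cohen-Macaulay ones for the generic quadratic and cubic algebras
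over $\mathbb C$. These are the algebras attached to a smooth elliptic curve and a
translation of infinite order. He conjectured \cite[Remark 1.7]{D} that his answer is
correct for all three dimensional regular algebras generated in degree one.

We prove this conjecture, in every characteristic. The result thus has the same range
as the corresponding results in GK-dimension three \cite{DV,DM}. Our main argument does
not use the point scheme, and it also applies to algebras which are not generated in
degree one.

\subsection{Regular algebras}
Let $k$ be an algebraically closed field and $A$ a connected graded Artin-Schelter
regular $k$-algebra of dimension three \cite{AS}. By \cite{ATV1,ATV2,St1,St2} (see
also \cite[Theorem 3]{S}), $A$ is a left and right noetherian domain with Hilbert
series
\[
h_A(t)=\frac{1}{(1-t^{w_1})(1-t^{w_2})(1-t^{w_3})}
\]
for certain positive integers $w_1\leq w_2\leq w_3$. We call $(w_1,w_2,w_3)$ the
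\emph{weight} of $A$. So $\dim A_1\geq 2$ means that the weight is $(1,1,c)$ for some
$c\geq1$. The algebras generated in degree one are the quadratic ones, with $c=1$, and
the cubic ones, with $c=2$. Further examples, for any $c$, are the graded Ore
extensions $R[z;\tau,\delta]$, where $R$ is a two dimensional regular algebra generated
in degree one and $\deg z=c$.

\subsection{Some terminology}
Modules are finitely generated graded right modules unless stated otherwise, and maps
have degree zero. We put $M(j)_i=M_{i+j}$. A module $M$ is \emph{normalized} if its
lowest nonzero degree is $0$. It is \emph{$g$-torsion free}, for a homogeneous
$g\in A$, if $mg=0$ implies $m=0$.

A free resolution shows that $h_M(t)=q_M(t)h_A(t)$ with $q_M\in\ZZ[t,t^{-1}]$. The rank
of $M$ is $q_M(1)$, and its GK-dimension is the order of the pole of $h_M$ at $t=1$
\cite[\S2]{ATV2}. If $M$ is torsion, that is of rank zero, its \emph{multiplicity} is
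\[
\eps(M)=-q_M'(1)=w_1w_2w_3\lim_{t\to1}(1-t)^2h_M(t).
\]
This non-negative integer is additive on exact sequences, and it is positive exactly
when $M$ has GK-dimension two. It is the number $\eps_M$ of \cite{D}. A module $M$ of
GK-dimension two is \emph{critical} if $\eps(N)=\eps(M)$ for all submodules $N\neq0$.

A property holds for a \emph{very general} point of a variety if it holds outside a
countable union of proper closed subsets. Over an uncountable field such points exist.

\subsection{Modules of projective dimension one}
A module $M$ of projective dimension one has a minimal resolution
\begin{equation}\label{res}
0\to\bigoplus_{\beta=1}^nA(-\nu_\beta)\xrightarrow{\ \phi\ }
\bigoplus_{\alpha=1}^mA(-\mu_\alpha)\to M\to0
\end{equation}
with $\mu_1\leq\dots\leq\mu_m$ and $\nu_1\leq\dots\leq\nu_n$. The pair $(\mu,\nu)$,
which records the Betti numbers, is the \emph{type} of $M$. The map $\phi$ is left
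multiplication by a \emph{matrix of type} $(\mu,\nu)$. By this we mean that
$\phi_{\alpha\beta}\in A_{\nu_\beta-\mu_\alpha}$, and that $\phi_{\alpha\beta}=0$ when
$\nu_\beta\leq\mu_\alpha$.

A module of GK-dimension two is Cohen-Macaulay when its projective dimension is one. We
call such a module a \emph{CM module}.

\subsection{Main results}
The following theorem is proved in \S\ref{secA}.

\begin{theoremA}
Let $A$ have weight $(1,1,c)$. Assume that $A$ is generated in degree one or that $k$ is
uncountable. Let $\mu_1\leq\dots\leq\mu_m$ and $\nu_1\leq\dots\leq\nu_n$ be integers,
with $m,n\geq1$.
\begin{enumerate}
\item There is a CM module of type $(\mu,\nu)$ if and only if
\begin{enumerate}
\item[(a)] $m=n$,
\item[(b)] $\nu_i>\mu_i$ for $1\leq i\leq n$.
\end{enumerate}
\item There is a critical CM module of type $(\mu,\nu)$ if and only if
{\rm(a)} and {\rm(b)} hold and
\begin{enumerate}
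\item[(c)] $\nu_i>\mu_{i+1}$ for $1\leq i<n$,
\item[(d)] $\nu_n-\mu_1\geq c$, or else $n=1$ and $\nu_1=\mu_1+1$.
\end{enumerate}
\end{enumerate}
Given a nonzero homogeneous normal element $g$, the module can in both cases be taken
$g$-torsion free. If $k$ is uncountable, then $g$ need not be normal, and the cokernel
of a very general matrix of type $(\mu,\nu)$ has the required properties.
\end{theoremA}

\begin{remark}
In the notation of \cite{D} we have $\mu=S(a)$ and $\nu=S(b)$, and (b), (c) are the
ladder conditions. For $c=1$ condition (d) is automatic. For $c=2$ it excludes just the
shifts of $0\to A(-1)^n\to A^n\to M\to 0$ with $n\geq2$. So for algebras generated in
degree one, Theorem A is the conjectured statement. The case of $k[x,y,z]$ is
classical; see for instance \cite{BCG}.
\end{remark}

In \S\ref{secB} we translate this into Hilbert series.

\begin{theoremB}
Let $A$ be as in Theorem A and let $\eps\geq1$. The Hilbert series of the normalized CM
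modules of multiplicity $\eps$ are exactly the series
\[
h_A(t)\bigl(\eps(1-t)-s(t)(1-t)^2\bigr),\qquad s(t)=\sum_{i\geq0}s_it^i\in\ZZ[t],
\]
with $\eps>s_0\geq s_1\geq\dots\geq0$. Put $s_{-1}=\eps$. Such a series belongs to a
critical CM module if and only if the nonzero $s_i$ are strictly decreasing and, in
case $\eps>1$, also $s_{c-2}>0$.
\end{theoremB}

\begin{corollary}\label{count}
The number of Hilbert series of normalized critical CM modules of multiplicity $\eps>1$
is $\sum_{r\geq c}\binom{\eps-1}{r-1}$.
\end{corollary}

For $c=1$ and $c=2$ this gives De Naeghel's numbers $2^{\eps-1}$ and $2^{\eps-1}-1$.

By Theorem A, an algebra of weight $(1,1,c)$ has critical CM modules of the same types
as the polynomial ring of that weight. One might expect this for all weights. In
\S\ref{secC} we show that it is false.

\begin{propositionC}
Let $\operatorname{char}k=0$. Let $U$ be generated by $x,y,z$ of degrees $1,2,3$, with
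$z=xy-yx$ central. Then $U$ has a critical module with minimal resolution
\[
0\to U(-6)^2\oplus U(-11)\to U\oplus U(-5)^2\to M\to0.
\]
The polynomial ring of weight $(1,2,3)$ has no critical CM module with the same Hilbert
series as $M$.
\end{propositionC}

We do not attempt a classification when $\dim A_1\leq1$.

The substance of Theorem A is the existence of critical modules. In \cite{Aj2,D}
criticality is read off from a divisor on the elliptic curve. We use the following
three ideas instead.
\begin{itemize}
\item A matrix of a type satisfying (a)--(d) can usually be specialized so that its
cokernel is an extension involving a line module and a smaller critical module. By
induction and semicontinuity it then suffices to exclude submodules of multiplicity
$1$ and $\eps-1$. For semicontinuity of irreducibility on noncommutative surfaces,
compare \cite[Proposition 11.22]{R}.
\item These two cases are dual to each other, so only line submodules matter.
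\item As in \cite[Theorem 3.5]{D}, we fix $n-1$ sparse columns and vary the last one.
This gives a family of modules over a projective space. If all of them contained a
line module, we would get a finite cover of that space with a nonconstant map to
$\PP(A_1)$. An intersection argument excludes this for $c\geq2$, and Bertini's
connectedness theorem excludes it for $c=1$.
\end{itemize}
Countable fields are reached by reduction to a finite field.

\section{Preliminaries}\label{secP}
In \S\ref{ssCM} and \S\ref{ssdual} the weight of $A$ is arbitrary. In the rest of this
section, and in \S\ref{secA} and \S\ref{secB}, it is $(1,1,c)$. The opposite algebra is
regular of the same weight, so all results also hold for left modules.

\subsection{CM modules}\label{ssCM}
Since $A$ is regular, $\Tor_3^A(M,k)$ is a shift of the socle of $M$. The long exact
sequence of $\Tor$ therefore shows, for $N\subset M$:
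\begin{equation}\label{depth}
\text{if $\pd M\leq1$ and $M/N$ has zero socle, then $\pd N\leq1$.}
\end{equation}

\begin{lemma}\label{basic}
Let $M\neq0$ be a torsion module with $\pd M\leq1$, of type $(\mu,\nu)$.
\begin{enumerate}
\item We have $m=n$, $\nu_i>\mu_i$ for all $i$, and
$\eps(M)=\sum_i(\nu_i-\mu_i)\geq n$. In particular $M$ is CM.
\item Every submodule $N\neq0$ lies in a CM submodule of the same multiplicity. In
particular $\eps(N)>0$.
\item The kernel of a map from $M$ to a CM module is zero or CM.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Taking ranks in \eqref{res} gives $m=n$. If $\nu_i\leq\mu_i$, the first $i$ columns
of $\phi$ vanish outside the first $i-1$ rows, so $\phi$ is not injective. The formula
for $\eps(M)$ follows from $q_M=\sum_i(t^{\mu_i}-t^{\nu_i})$.

(2) Let $\bar N\supset N$ be the largest submodule with $\eps(\bar N/N)=0$. Then
$M/\bar N$ has zero socle. So $\bar N$ is CM by \eqref{depth} and (1).

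(3) The image has zero socle by (2), and \eqref{depth} applies.
\end{proof}

Put $P=\PP(A_1)$, the space of one dimensional subspaces of $A_1$. For $l\in P$ put
$L_l=A/lA$. A shift of some $L_l$ will be called a \emph{line module}. By Lemma
\ref{basic}, the line modules are the CM modules of multiplicity one. They are critical,
and a nonzero map from a line module to a CM module is injective. Note that
\begin{equation}\label{hom}
\Hom(L_l(-j),M)=\ker(M_j\xrightarrow{\ \cdot l\ }M_{j+1}).
\end{equation}

\subsection{Duality}\label{ssdual}
For a CM module $M$ let $M^\vee$ be the graded left module $\Ext^1_A(M,A)$. It is
resolved by the dual of \eqref{res}. Hence $(-)^\vee$ is a duality between right and
left CM modules, and it preserves $\eps$. We have $L_l^\vee=(A/Al)(1)$.

\begin{lemma}\label{dual}
If a CM module $M$ has a submodule $N$ with $\eps(N)=\eps(M)-1>0$, then $M^\vee$
contains a line module.
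\end{lemma}
\begin{proof}
We may assume that $N$ is CM. The kernel $C$ of $M^\vee\to N^\vee$ is nonzero, by
comparing multiplicities, and so it is CM. The dual map $M\to C^\vee$ is nonzero and
kills $N$. Its image has multiplicity one, and therefore lies in a line module $L$.
Dualizing $M\to L$ gives a nonzero map $L^\vee\to M^\vee$.
\end{proof}

\subsection{Families of modules}\label{ssfam}
Let $(\mu,\nu)$ satisfy (a) and (b). In the vector space of matrices of type
$(\mu,\nu)$, let $V$ be the set of injective ones. For $\phi\in V$ write $M_\phi$ for
the cokernel, which is a CM module of type $(\mu,\nu)$. The set $V$ is nonempty, since
for $0\neq l\in A_1$ it contains
\begin{equation}\label{diag}
\operatorname{diag}(l^{\nu_1-\mu_1},\dots,l^{\nu_n-\mu_n}).
\end{equation}

\begin{lemma}\label{closed}
The set $V$ is open. For any series $h$, the $\phi\in V$ for which $M_\phi$ has a
submodule with Hilbert series $h$ form a closed subset of $V$.
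\end{lemma}
\begin{proof}
Suppose $\phi$ has rank $r<n$ over the graded quotient ring of $A$. Choose $r$ rows
which span the row space, and any $r+1$ columns. The kernel of this $r\times(r+1)$
submatrix lies in the kernel of $\phi$. Since $\dim A_{d+1}/\dim A_d\to1$, it is nonzero
in every degree beyond a bound depending only on $(\mu,\nu)$. So injectivity can be
tested in a single large degree, and $V$ is open.

The graded pieces of $M_\phi$ form vector bundles on $V$. Let $G_d$ parametrize the
pairs consisting of $\phi\in V$ and a submodule of $M_\phi/(M_\phi)_{>d}$ whose Hilbert
series is the truncation of $h$. It is closed in a product of Grassmann bundles, so its
image in $V$ is closed. Suppose $\phi$ lies in all these images. Then the fibres
$G_d(\phi)$ form an inverse system of nonempty projective schemes. For fixed $d$, the
images of the $G_{d'}(\phi)$ in $G_d(\phi)$ form a descending chain of closed sets,
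which stabilizes. So the inverse limit is nonempty, and a point of it is a submodule
with Hilbert series $h$. Our set is thus the intersection of the images of the $G_d$.
\end{proof}

\subsection{Equivalence of line modules}
Here $P=\PP^2$ if $c=1$, and $P=\PP^1$ if $c\geq2$.

\begin{lemma}\label{finite}
Let $M$ be CM and $j\in\ZZ$. Then $\Hom(L_l(-j),M)\neq0$ for only finitely many
$l\in P$.
\end{lemma}
\begin{proof}
The space $M_j$ is finite dimensional, $M$ is torsion and $A$ is an Ore domain. So
$M_jf=0$ for some nonzero $f\in A_d$ with $d\geq1$. If $L_l(-j)$ embeds in $M$, then
$f\in lA$. As $A$ is a domain, multiplication defines a morphism
$P\times\PP(A_{d-1})\to\PP(A_d)$. It pulls $\mathcal O(1)$ back to the ample bundle
$\mathcal O(1,1)$, so its fibres are finite.
\end{proof}

Write $l\sim l'$ for the equivalence relation on $P$ generated by ``a shift of $L_l$
embeds in $L_{l'}$''. For $X\subset P$, let $[X]$ be the set of points equivalent to a
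point of $X$.

\begin{lemma}\label{classes}
If $X\subset P$ is closed, then $[X]$ is a countable union of closed sets of dimension
at most $\dim X$. In particular, the equivalence classes are countable.
\end{lemma}
\begin{proof}
By \eqref{hom}, the set $R_j=\{(l,l')\mid\Hom(L_l(-j),L_{l'})\neq0\}$ is closed in
$P\times P$. Its second projection has finite fibres by Lemma \ref{finite}. So has its
first projection, by duality and the same lemma for left modules. Hence $R_j$ and its
transpose carry closed sets to closed sets without raising the dimension. The set $[X]$
is the union of the images of $X$ under all finite compositions of these
correspondences.
\end{proof}

Say that $M$ is \emph{built from} $X\subset P$ if it has a finite filtration whose
factors are shifts of modules $L_l$ with $l\in X$. For example, the cokernel of
\eqref{diag} is built from $\{l\}$.

\begin{lemma}\label{built}
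Let $M$ be built from $X$. If a shift of $L_l$ embeds in $M$, then $l\in[X]$. Moreover,
every CM submodule $N$ of $M$ contains a line module.
\end{lemma}
\begin{proof}
A line submodule maps nontrivially to one of the factors, which proves the first claim.
Let $M'$ be the smallest term of the filtration with $N\cap M'\neq0$. Then $N\cap M'$
embeds in a line module. It is also the kernel of $N\to M/M'$, so it is CM. Hence it is
a line module.
\end{proof}

\begin{lemma}\label{gfree}
Let $g\neq0$ be homogeneous. Then $L_l$ is $g$-torsion free for all but countably many
$l\in P$.
\end{lemma}
\begin{proof}
A nonzero homogeneous element of $L_l$ killed by $g$ gives a nonzero map
$(A/gA)(-j)\to L_l$. Its dual embeds a shift of $A/Al$ in $A/Ag$. Now apply Lemma
\ref{finite} to left modules.
\end{proof}

\section{Proof of Theorem A}\label{secA}
A type which satisfies (a)--(d) will be called \emph{admissible}. For a type satisfying
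(a) and (b), put $\eps=\sum_i(\nu_i-\mu_i)$ and
\begin{equation}\label{p}
p(t)=\sum_ep_et^e=\sum_{i=1}^n(t^{\mu_i}+t^{\mu_i+1}+\dots+t^{\nu_i-1}).
\end{equation}
Then $p(1)=\eps$, and a module $M$ of this type has
$h_M=p(t)/\bigl((1-t)(1-t^c)\bigr)$. Consequently
\begin{equation}\label{dim}
\dim M_d=\sum_ep_e\left(1+\left\lfloor\frac{d-e}{c}\right\rfloor\right)
\qquad\text{for }d\geq\nu_n-1.
\end{equation}
If (c) holds as well, then $p_e>0$ for $\mu_1\leq e<\nu_n$, so that
$\nu_n-\mu_1\leq\eps$.

\subsection{The conditions are necessary}\label{ssnec}
The arguments here are essentially those of \cite{Aj1} and \cite[\S3.2]{D}. Conditions
(a) and (b) were proved in Lemma \ref{basic}.

Suppose that $\nu_i\leq\mu_{i+1}$ for some $i<n$. Then $\phi$ is block upper triangular,
with square diagonal blocks of sizes $i$ and $n-i$. The first block is injective. The
second has torsion cokernel, so it is injective too. Thus $M$ is an extension of two CM
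modules and is not critical. This proves (c).

Suppose that (d) fails, so that $\eps\geq2$ and $\nu_n-\mu_1<c$. By \eqref{dim}, both
$M_{\nu_n-1}$ and $M_{\nu_n}$ have dimension $\eps$. The determinant of
$\cdot l:M_{\nu_n-1}\to M_{\nu_n}$ is a form of degree $\eps$ in $l$, and so has a zero
on $P$. By \eqref{hom}, $M$ contains a line module and is not critical.

\subsection{The conditions in Theorem A(1) are sufficient}\label{sssuf1}
In this subsection and the next, $k$ is uncountable. We saw in \S\ref{ssfam} that $V$ is
nonempty. Let $g\neq0$ be homogeneous. For each $j$, injectivity of multiplication by
$g$ on $(M_\phi)_j$ is an open condition on $\phi$. It holds for the matrix \eqref{diag}
when $l$ is chosen by Lemma \ref{gfree}. So $M_\phi$ is $g$-torsion free for very
general $\phi$.

\subsection{The conditions in Theorem A(2) are sufficient}\label{sssuf2}
We use the following form of Bertini's theorem, which is valid in all characteristics
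\cite[Theorem 2.1]{FL}, \cite{MNP}. \emph{If $Y$ is an irreducible projective variety
and $\pi:Y\to\PP^r$ is a surjective morphism, then $\pi^{-1}(\ell)$ is connected for
every line $\ell\subset\PP^r$.}

\begin{theorem}\label{noline}
Let $(\mu,\nu)$ be admissible with $\eps\geq2$. For very general $\phi\in V$, the module
$M_\phi$ contains no line module.
\end{theorem}

\begin{proof}
Fix $j\in\ZZ$. By \eqref{hom} and the properness of $P$, the set of $\phi$ such that
$M_\phi$ contains some $L_l(-j)$ is closed in $V$. It is enough to show that this set is
not all of $V$. We assume that it is, and reach a contradiction in four steps.

\begin{step}
\emph{A family over a projective space.}
By Lemma \ref{classes} we can choose $x,y\in P$ with $x\not\sim y$. Let $H$ be the
$n\times(n-1)$ matrix whose only nonzero entries are
\[
H_{ii}=x^{\nu_i-\mu_i},\qquad H_{i+1,i}=y^{\nu_i-\mu_{i+1}}\qquad(1\leq i<n).
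\]
The exponents are positive by (b) and (c). Let $I$ be the cokernel of $H$, with
generators $e_i$ of degree $\mu_i$. For $n=1$ this means $I=A(-\mu_1)$.

Deleting the last row of $H$ leaves a triangular matrix with powers of $x$ on the
diagonal. Deleting the first row leaves one with powers of $y$ on the diagonal. Hence
$I$ has rank one, $\pd I\leq1$, and
\[
I/e_nA\text{ is built from }\{x\},\qquad I/e_1A\text{ is built from }\{y\}.
\]
These quotients are torsion, so $e_nA$ and $e_1A$ are free. The torsion submodule $T$ of
$I$ therefore embeds in both quotients. If $T\neq0$, then $T$ is CM by \eqref{depth}.
By Lemma \ref{built} it contains a shift of some $L_l$, and $x\sim l\sim y$. This is
impossible, so $I$ is torsion free.

In particular, for nonzero homogeneous $u\in I$ and $f\in A$ there is an exact sequence
\begin{equation}\label{factor}
0\to(A/fA)(-\deg u)\to I/ufA\to I/uA\to0.
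\end{equation}
Put $W=I_{\nu_n}$, and $M_s=I/sA$ for $s\in\PP(W)$. Appending a lift of $s$ to $H$ gives
a matrix in $V$ with cokernel $M_s$. The graded pieces of $M_s$ form vector bundles on
$\PP(W)$, and
\[
r:=\dim\PP(W)=\dim(M_s)_{\nu_n}.
\]
\end{step}

\begin{step}
\emph{A finite cover.}
The set
\[
\{(s,l)\in\PP(W)\times P\mid\Hom(L_l(-j),M_s)\neq0\}
\]
is closed. By our assumption it maps onto $\PP(W)$. Choose an irreducible component $Y$
which maps onto $\PP(W)$, and write
\[
\pi:Y\to\PP(W),\qquad\rho:Y\to P
\]
for the projections. By Lemma \ref{finite}, $\pi$ is finite, so $\dim Y=r$.

The map $\rho$ is not constant. Indeed, by \eqref{factor} the module $M_s$ is built from
$\{x\}$ for $s=e_nx^{\nu_n-\mu_n}$, and from $\{y\}$ for $s=e_1y^{\nu_n-\mu_1}$. By
Lemma \ref{built}, a constant value of $\rho$ would be equivalent to both $x$ and $y$.

It follows that $\rho(Y)$ meets every hyperplane $\Lambda\subset P$. The set
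$\rho^{-1}(\Lambda)$ is then nonempty and locally defined by one equation. Therefore
\begin{equation}\label{hyp}
D_\Lambda=\pi(\rho^{-1}(\Lambda))\text{ is closed of dimension at least $r-1$ in }
\PP(W).
\end{equation}
\end{step}

\begin{step}
\emph{The case $c\geq2$.}
Now $P=\PP^1$, and hyperplanes are points. Condition (d) gives $\nu_n-\mu_1\geq c$, so
$r\geq\eps+1$ by \eqref{dim}. Choose pairwise inequivalent points
$l_0,\dots,l_\eps\in P$. By \eqref{hyp}, the $\eps+1$ sets $D_{l_i}$ have a common point
$s$. So $M_s$ contains all the modules $L_{l_i}(-j)$.

Since $\eps(M_s)=\eps$, their sum is not direct. Take the least $v$ such that
\[
L_{l_0}(-j)\oplus\dots\oplus L_{l_v}(-j)\to M_s
\]
has a nonzero kernel $C$. Then $C$ is CM and embeds in the last summand, so it is a line
module. It also maps nontrivially to a summand $L_{l_i}(-j)$ with $i<v$. Hence
$l_i\sim l_v$, a contradiction.
\end{step}

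\begin{step}
\emph{The case $c=1$.}
Now $P=\PP^2$. For a line $\ell\subset\PP(W)$ put $\Gamma_\ell=\rho(\pi^{-1}(\ell))$.
This set is closed of dimension at most one, and it is connected by Bertini's theorem.
By \eqref{hyp}, $\ell$ meets every $D_\Lambda$. So $\Gamma_\ell$ meets every line
$\Lambda\subset P$, and is not a point. Thus \emph{every irreducible component of
$\Gamma_\ell$ is a curve}.

Let $\Lambda_0\subset P$ be the line through $x$ and $y$, and put
$u_0=e_1y^{\nu_n-\mu_1-1}$. Then $I/u_0A$ is built from $\{y\}$. We claim that $u_0$
lies in a two dimensional subspace $E\subset I_{\nu_n-1}$ such that $I/uA$ is built from
$\Lambda_0$ for all nonzero $u\in E$.

If $\nu_n-\mu_1\geq2$, take $E=e_1y^{\nu_n-\mu_1-2}(kx+ky)$ and use \eqref{factor}. If
$\nu_n-\mu_1=1$, then $n=\eps\geq2$ and the nonzero entries of $H$ are $x$ and $y$. In
that case take $E=ke_1+ke_2$. For $u=\alpha e_1+\beta e_2$, the module $I/uA$ is
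presented by a triangular matrix with diagonal $\beta x-\alpha y,y,\dots,y$. This proves
the claim.

By Lemma \ref{classes} and the uncountability of $k$, there is a point $h\in P$ outside
$[\Lambda_0]$. In particular $h\not\sim y$. Since $[y]$ is countable, there is a line
$\Lambda_1\subset P$ through $h$ which misses $[y]$. As $I$ is torsion free,
\[
\ell_0=\{uh\mid u\in\PP(E)\},\qquad\ell_1=\{u_0l\mid l\in\Lambda_1\}
\]
are lines in $\PP(W)$. Both pass through $s_0=u_0h$. By \eqref{factor}, $M_s$ is built
from $\Lambda_0\cup\{h\}$ for $s\in\ell_0$, and from $\Lambda_1\cup\{y\}$ for
$s\in\ell_1$. Lemma \ref{built} gives
\[
\Gamma_{\ell_0}\subset[\Lambda_0]\cup[h],\qquad
\Gamma_{\ell_1}\subset[\Lambda_1]\cup[y].
\]
An irreducible curve covered by countably many closed sets lies in one of them. Since
all components of $\Gamma_{\ell_i}$ are curves, Lemma \ref{classes} improves these
inclusions to
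\[
\Gamma_{\ell_0}\subset[\Lambda_0],\qquad\Gamma_{\ell_1}\subset[\Lambda_1].
\]

Finally, choose $(s_0,l)\in Y$. Then $l\in[\Lambda_0]\cap[\Lambda_1]$. On the other hand
$M_{s_0}$ is built from $\{h,y\}$, so $l\sim h$ or $l\sim y$. The first contradicts
$h\notin[\Lambda_0]$, and the second contradicts $\Lambda_1\cap[y]=\emptyset$.
\qedhere
\end{step}
\end{proof}

Together with \S\ref{sssuf1}, the next result proves Theorem A for uncountable $k$.

\begin{theorem}\label{generic}
If $(\mu,\nu)$ is admissible, then $M_\phi$ is critical for very general $\phi\in V$.
\end{theorem}
\begin{proof}
We use induction on $\eps$. The case $\eps=1$ is clear, so let $\eps\geq2$.

The dual modules $M_\phi^\vee$ have type $(-\nu,-\mu)$, with the order of both sequences
reversed. This type is again admissible, and dualizing identifies the two spaces of
matrices. Apply Theorem \ref{noline} to $A$ and to its opposite. For very general
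$\phi$, neither $M_\phi$ nor $M_\phi^\vee$ contains a line module. By Lemmas
\ref{basic}(2) and \ref{dual}, $M_\phi$ then has no submodule of multiplicity $1$ or
$\eps-1$.

Suppose first that $n=1$ and $\eps=c$. If $M_\phi$ is not critical, a CM submodule $N$
of least multiplicity is critical, and $\eps(N)<c$. Its type is admissible by
\S\ref{ssnec}. But an admissible type of multiplicity at least two has multiplicity at
least $c$. So $\eps(N)=1$, which we have excluded.

In all other cases we construct $\phi_0\in V$ such that $M_{\phi_0}$ has a two step
filtration whose factors are a line module and a critical module of multiplicity
$\eps-1$. Fix $0\neq l\in A_1$. By (c) and (d), one of the following occurs.
\begin{itemize}
\item \emph{Either $n=1$ and $\eps>c$, or $n\geq2$ and $\nu_1>\mu_2+1$.} Lowering
$\nu_1$ by one gives an admissible type. By induction there is an injective matrix
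$\phi'$ of that type with critical cokernel. Let $\phi_0$ be obtained by multiplying the
first column of $\phi'$ on the right by $l$. Then there is an exact sequence
$0\to L_l(1-\nu_1)\to M_{\phi_0}\to M_{\phi'}\to0$.
\item \emph{$n\geq2$ and $\nu_1=\mu_2+1$.} Deleting $\mu_2$ and $\nu_1$ preserves
(a)--(c). It leaves the least $\mu_i$ and the greatest $\nu_i$ unchanged, so the new
type is admissible. Let $M'$ be a critical module of that type, and take
$M_{\phi_0}=M'\oplus L_l(-\mu_2)$.
\end{itemize}
Every submodule of $M_{\phi_0}$ has multiplicity $0$, $1$, $\eps-1$ or $\eps$. Modules
have only countably many Hilbert series. By Lemma \ref{closed}, each series of
multiplicity between $2$ and $\eps-2$ occurs for a submodule of $M_\phi$ only when
$\phi$ lies in a closed subset of $V$ missing $\phi_0$. So for very general $\phi$ these
multiplicities do not occur either, and $M_\phi$ is critical.
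\end{proof}

\subsection{Arbitrary algebraically closed fields}
Now let $k$ be any algebraically closed field, and let $A$ be generated in degree one.
We need two results of Artin, Tate and Van den Bergh, for algebras generated in degree
one.
\begin{itemize}
\item The regular algebras of dimension three are exactly the nondegenerate standard
algebras \cite[Theorem 1]{ATV1}. This condition on the coefficients of the relations is
preserved by field extension and by general specialization.
\item Such an algebra is a finite module over its centre if the automorphism $\sigma$ of
its point scheme has finite order \cite[Theorem 7.1]{ATV2}.
\end{itemize}

\begin{lemma}\label{PI}
Assume that $A$ is finite over its centre. Let $(\mu,\nu)$ be admissible and let
$g\neq0$ be homogeneous. Then there is a critical CM module $M$ of type $(\mu,\nu)$ with
$Mg\neq0$.
\end{lemma}
\begin{proof}
Let $K\supset k$ be uncountable and algebraically closed. We know that $A_K=A\otimes_kK$
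has a critical $g$-torsion free module $M=M_\phi$ of this type. We will specialize it to
$k$.

By Noether normalization there are central elements $z_1,z_2\in A_K$, of the same degree
$d$, such that $M$ is finite over $K[z_1,z_2]$. It is torsion free over this ring by
Lemma \ref{basic}(2). Put $\tau=z_2/z_1$ and $F=K(\tau)$. For $N\subset M$, let $N'$ be
the degree zero part of the localization of $N$ at the nonzero forms in $z_1,z_2$. Since
$\dim N_i=\eps(N)i/c+O(1)$, we have $\dim_FN'=d\eps(N)/c$.

Let $B\subset\End_F(M')$ be the algebra of operators $a/f$, where $a\in A_K$ is
homogeneous and $f\neq0$ is a form in $z_1,z_2$ of the same degree. The $B$-submodules
of $M'$ are exactly the spaces $N'$. So criticality of $M$ is equivalent to simplicity
of $M'$.

By Tsen's theorem $F_1=\End_B(M')$ is a field, and so $B=\End_{F_1}(M')$. The function
field $F_1$ has an extension of degree $\dim_{F_1}M'$, and this extension embeds in $B$.
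Every finite extension of $K(\tau)$ is simple. Hence some $a/f\in B$ has irreducible
characteristic polynomial over $F$. Choose $m_1,\dots,m_r\in M$, of the same degree
divisible by $d$, which give a basis of $M'$. After multiplying $a$ by a form in
$z_1,z_2$, we have relations
\begin{equation}\label{theta}
m_ia=\sum_jm_j\Theta_{ji}(z_1,z_2),
\end{equation}
where the $\Theta_{ji}$ are binary forms and $\chi=\det(X-\Theta(1,\tau))$ is
irreducible in $K[\tau,X]$.

All these data are defined over a finitely generated $k$-subalgebra $R\subset K$.
Specialize them at a general closed point of $\Spec R$. Then $\phi$ stays injective, and
its cokernel $\bar M$ is finite over $k[z_1,z_2]$. The relations \eqref{theta} persist,
and $m_1\neq0$ and $\bar Mg\neq0$. The polynomial $\chi$ stays irreducible, by the
Bertini-Noether theorem.

Form $\bar M'$ as before. It has dimension $r$ over $k(\tau)$. The span of the $m_i$ in
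$\bar M'$ is a nonzero quotient of $k(\tau)^r$, and by \eqref{theta} the action of $a$
on it is induced by $\Theta(1,\tau)$. As $\chi$ is irreducible, this span is all of
$\bar M'$ and is simple. Therefore $\bar M$ is critical.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $(\mu,\nu)$ be admissible, and let $g\neq0$ be homogeneous and normal. Choose a
finitely generated subring $R\subset k$ over which $A$ and $g$ are defined. After
enlarging $R$, we may assume that modulo a maximal ideal $\mathfrak m$ the algebra is
regular with the same Hilbert series, and that $g$ is nonzero there. The field
$R/\mathfrak m$ is finite. Let $\kappa$ be its algebraic closure.

The point scheme of the reduction is $\PP^2$, $\PP^1\times\PP^1$ or a projective curve.
Its automorphism group scheme is therefore of finite type, and $\sigma$ is a point of
that group over a finite field. So $\sigma$ has finite order, and $A_\kappa$ is finite
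over its centre. Lemma \ref{PI} gives a critical $A_\kappa$-module $\bar M$ of type
$(\mu,\nu)$ with $\bar Mg\neq0$.

Extend $R\to\kappa$ to a valuation ring $O$ of $k$ with residue field $\kappa$. The
graded pieces of $A_O$ are free, since their ranks over $k$ and over $\kappa$ agree.
Lift the matrix of $\bar M$ to a matrix of the same type over $A_O$. The lift is split
injective in each degree, so its cokernel $M_O$ has free graded pieces. Thus
$M=M_O\otimes_Ok$ is a CM module of type $(\mu,\nu)$, and $Mg\neq0$.

Let $N\neq0$ be a submodule of $M$. In each degree $N\cap M_O$ is a direct summand of
$M_O$. It therefore reduces to a submodule of $\bar M$ with Hilbert series $h_N$. So
$\eps(N)=\eps(M)$, and $M$ is critical.

Since $g$ is normal, both $Mg$ and the kernel of $g$ on $M$ are submodules. Their
multiplicities add up to $\eps(M)$. As $M$ is critical and $Mg\neq0$, the kernel is
zero. This proves part (2). In particular some $L_l$ is $g$-torsion free, and the matrix
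\eqref{diag} then proves part (1).
\end{proof}

\section{Proof of Theorem B}\label{secB}
We pass from types to Hilbert series as in \cite[\S4]{D}. Let $M$ be a normalized CM
module, and let $p(t)$ be as in \eqref{p}. Then $q_M=(1-t)p(t)$ and $\mu_1=0$. The
series $h_M$ has the form in Theorem B, with
\[
s(t)=\frac{\eps-p(t)}{1-t},\qquad s_i=\sum_{e>i}p_e,\qquad p_i=s_{i-1}-s_i.
\]
The inequalities $\eps>s_0\geq s_1\geq\dots\geq0$ say that $p_0>0$ and that all
$p_e\geq0$. These hold by \eqref{p}. Conversely, any such $p$ comes from the module
$\bigoplus_eL_l(-e)^{p_e}$.

The additional conditions in Theorem B say that, for some $r\geq1$,
\begin{equation}\label{comp}
p_0,\dots,p_{r-1}>0,\qquad p_e=0\text{ for }e\geq r,\qquad r\geq c\text{ if }\eps>1.
\end{equation}
If $M$ is critical, then (c) and (d) give \eqref{comp} with $r=\nu_n$.

Conversely, assume \eqref{comp}. Write
$(1-t)p(t)=\sum_{i=1}^nt^{\mu_i}-\sum_{i=1}^nt^{\nu_i}$, with both sequences
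non-decreasing and no $\mu_i$ equal to any $\nu_j$. Then $\mu_1=0<\nu_1$ and
$\mu_n<r=\nu_n$, and
\[
p_e=\#\{i\mid\mu_i\leq e\}-\#\{i\mid\nu_i\leq e\}.
\]
If $\nu_i<\mu_{i+1}$ for some $i<n$, then $0<\nu_i<r$ and $p_{\nu_i}\leq0$, contrary to
\eqref{comp}. So (c) holds. Conditions (b) and (d) follow at once, and Theorem A
provides a critical module. This proves Theorem B.

The polynomials satisfying \eqref{comp} with $p(1)=\eps>1$ correspond to the
compositions of $\eps$ into $r\geq c$ parts. For each $r$ there are
$\binom{\eps-1}{r-1}$ of these, which proves Corollary \ref{count}. \qed

\section{Proof of Proposition C}\label{secC}
The algebra $U$ is the enveloping algebra of a positively graded Heisenberg Lie algebra.
It is therefore regular of weight $(1,2,3)$. Let $S=k[x,y,z]$ have the same grading, and
put $\mu=(0,5,5)$ and $\nu=(6,6,11)$. For this type $\eps=13$.

\subsection{The polynomial ring}
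A matrix of type $(\mu,\nu)$ over $S$ has a $2\times2$ block of entries of degree one.
These are multiples of $x$, so $x$ divides the determinant.

The type of any CM module with the same Hilbert series arises from $(\mu,\nu)$ by adding
the same integers to both sequences. Consider all maps between the two corresponding
free modules, allowing constant entries. For a general such map the added summands split
off, so its determinant is divisible by $x$. By continuity this holds for every such
map. The determinant has degree $13$, so it is reducible.

The length of the cokernel at a height one prime is the order of vanishing of the
determinant there. A critical module has length one at a single such prime. So the
cokernel is not critical.

\subsection{The enveloping algebra}
Let $M$ be the cokernel over $U$ of the matrix
\[
\phi=\begin{pmatrix}z^2&y^3&x^{11}\\x&0&y^3\\0&x&z^2\end{pmatrix},
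\]
which has type $(\mu,\nu)$. Filter $U$ by giving $x,y,z$ the filtration degrees $1,4,0$.
Then $\gr U=S$. Give the three generators of $M$ the filtration degrees $1,0,12$. The
columns of $\phi$ are then homogeneous, so $\gr\phi$ is the same matrix read over $S$.
Its determinant is
\[
x\,(x^{12}-2y^3z^2),
\]
and both factors are irreducible. Hence $\phi$ is injective, and $\gr M$ is the cokernel
of $\gr\phi$. A submodule $N\subset M$ gives a submodule $\gr N\subset\gr M$ with the
same Hilbert series. It follows that $\eps(N)\in\{0,1,12,13\}$.

The anti-automorphism $x\mapsto x$, $y\mapsto y$, $z\mapsto-z$ of $U$ fixes the entries
of $\phi$, and $\phi$ is symmetric about its antidiagonal. So this anti-automorphism
identifies $M^\vee$ with a shift of $M$. By Lemmas \ref{basic} and \ref{dual}, it
remains to show that $M$ contains no line module. Since $U_1=kx$, we must show that $M$
is $x$-torsion free.

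Computing $\Tor_1^U(M,U/Ux)$ in two ways, this is the same as injectivity of $\phi$ on
$(U/Ux)^3$. We have $U/Ux=k[y,z]$, on which $x$ acts as $z\partial$ with
$\partial=\partial/\partial y$. An element $(f_1,f_2,f_3)$ of the kernel satisfies
\[
z^2f_1+y^3f_2+(z\partial)^{11}f_3=0,\qquad
z\partial f_1+y^3f_3=0,\qquad
z\partial f_2+z^2f_3=0.
\]
Suppose $f_3\neq0$, and let $\gamma(z)y^d$ be its leading term in $y$. The last two
equations determine the leading terms of $f_1$ and $f_2$. The coefficient of $y^{d+4}$
in the first equation is then
\[
-z\gamma(z)\left(\frac1{d+4}+\frac1{d+1}\right),
\]
which is nonzero in characteristic zero. So $f_3=0$. Then $f_1,f_2\in k[z]$ and
$z^2f_1+y^3f_2=0$, whence $f_1=f_2=0$. Thus $M$ is critical. \qed

\end{document}
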